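\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gotp}{\mathfrak{p}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ApoEqu}{ApoEqu}
\DeclareMathOperator{\ApoLim}{ApoLim}

\title[Apolarity and flat limits of direct sums]{Apolarity and flat limits of direct sums of polynomials}
\author{Claude}
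\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A form of degree $d$ whose apolar ideal has a minimal generator of degree $d$ is known to be a limit of direct sums. We ask when the direct sums can be chosen so that the apolar algebras vary in a flat family. We prove that this is always possible in at most four variables, for quartics in at most six variables, and for quintics in five variables. We give counterexamples in five variables in every degree $d\ge6$, and in seven variables in degrees $4$ and $5$. This decides the question in every case except that of quintics in six variables.
\end{abstract}
\maketitle

\section{Introduction}

A complex form $F$ of degree $d$ in $n$ variables is a \emph{direct sum} when, in suitable linear coordinates, it is the sum of two non-zero forms with no variable in common. It is \emph{concise} when no linear change of coordinates eliminates a variable. Differential operators with constant coefficients act on forms, and we denote this action by $\hk$. The operators which kill $F$ make up the \emph{apolar ideal} $F^\perp$. The quotient by $F^\perp$ is the \emph{apolar algebra}, and we write $h_F$ for its Hilbert function.

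Let $\ApoEqu$ be the set of forms $F$ for which $F^\perp$ has a minimal generator of degree $d$. Our starting point is the main theorem of Buczy\'nska, Buczy\'nski, Kleppe and Teitler.

\begin{thm}[{\cite[Thms.~1.7, 4.5]{BBKT}}]\label{thm: BBKT}
Let $n\ge2$ and $d\ge3$. All members of $\ApoEqu$ are limits of direct sums, and all concise limits of direct sums belong to $\ApoEqu$. A member of $\ApoEqu$ which is not a direct sum has a normal form
\begin{equation}\label{eq: normal form}
 F=\sum_{i=1}^k x_i\frac{\partial H}{\partial y_i}(y_1,\dotsc,y_k)+G(y_1,\dotsc,y_k,z_1,\dotsc,z_m),
\end{equation}
where $k\ge1$, $n=2k+m$, and $H$, $G$ are forms of degree $d$.
\end{thm}

The limits in this theorem are limits of polynomials. They need not give deformations of the apolar algebra, because the Hilbert function may drop in the limit. Following \cite{BBKT}, we call $F$ an \emph{apolar limit} if it is a limit of direct sums which have the same Hilbert function as $F$. In that case the apolar algebra of $F$ is a flat limit of connected sums. The set $\ApoLim$ of apolar limits is contained in $\ApoEqu$.

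\begin{problem}\label{problem: main}
For which $n$ and $d$ does Theorem~\ref{thm: BBKT} hold with apolar limits in place of limits? That is, when is $\ApoLim=\ApoEqu$?
\end{problem}

This problem is raised in \cite{BBKT}. There equality is proved for $d=3$ and for $n=3$, and is disproved for $n=14$ and $d\ge28$ by means of a non-smoothable Gorenstein scheme. The case $n=4$ is singled out as a question. We solve Problem~\ref{problem: main} for all pairs $(n,d)$ but one.

\begin{thm}\label{thm: main}
Let $n\ge2$, $d\ge3$ and $(n,d)\ne(6,5)$. Then $\ApoLim=\ApoEqu$ if and only if $d=3$, or $n\le4$, or $(n,d)$ is one of $(5,4)$, $(6,4)$, $(5,5)$.
\end{thm}

Thus the flat version of Theorem~\ref{thm: BBKT} holds in all degrees exactly when $n\le4$. It holds in all numbers of variables exactly when $d=3$. We do not know the answer for $(n,d)=(6,5)$.

\begin{example}\label{example: sextic}
The sextic
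\[
 F=x_1y_1^2y_2^3+x_2y_1^3y_2^2+z(y_1^5+y_2^5)
\]
belongs to $\ApoEqu$ and has Hilbert function $(1,5,8,8,8,5,1)$. We will see that a nearby direct sum with this Hilbert function would have a ternary summand with Hilbert function $(1,3,5,4,5,3,1)$. There is no such ternary form.
\end{example}

As in \cite{BBKT}, members of $\ApoEqu$ are not required to be concise, so a counterexample remains one when variables are added. The negative part of Theorem~\ref{thm: main} therefore follows from the first two cases of the next statement.

\begin{thm}\label{thm: counterexamples}
There is a concise form in $\ApoEqu\setminus\ApoLim$ in each of these cases:
\begin{enumerate}
\item $n=5$ and $d\ge6$;
\item $n=7$ and $d=4$ or $5$;
\item $n\ge5$ and $d\ge2n-2$.
\end{enumerate}
\end{thm}

The third case confirms, even for concise forms, the expectation in \cite{BBKT} that the two sets differ for every large $n$. None of these examples comes from a non-smoothable scheme argument.

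\begin{remark}
Limits of direct sums were studied in Kleppe's thesis \cite{Kleppe}. Canino, Flavi and Jelisiejew \cite{CFJ} trace the normal form \eqref{eq: normal form} back to Mammana, and extend Theorem~\ref{thm: BBKT} to other tensor formats and to more summands. For $n=4$ and $k=1$, when $F^\perp$ contains exactly three independent quadrics, Iarrobino and Srinivasan \cite{IS} proved that $h_F$ is the Hilbert function of \emph{some} direct sum. El Khoury and Srinivasan \cite{ES} described the structure and resolution of these ideals. Theorem~\ref{thm: main} explains the numerical statement of \cite{IS} by a deformation.
\end{remark}

\subsection{Outline of paper}
In Section~\ref{sect: background} we compute the Hilbert function of the normal form and restate our problem in terms of $H$ and $G$.

In Section~\ref{sect: k=1} we construct apolar limits for $k=1$. The main tool is a vector bundle of rank two on a curve apolar to $G$.

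In Section~\ref{sect: k>1} we treat $k\ge2$ and complete the positive part of Theorem~\ref{thm: main}.

In Section~\ref{sect: counterexamples} we prove Theorem~\ref{thm: counterexamples}, and in Section~\ref{sect: questions} we list what remains open.

\section{Background}\label{sect: background}

\subsection{Hilbert functions and limits}
The number $h_F(i)$ is the rank of the \emph{catalecticant} $(\theta,\theta')\mapsto\theta\theta'\hk F$, where $\theta$ and $\theta'$ have degrees $i$ and $d-i$. It is lower semicontinuous and subadditive in $F$, and it does not increase under linear substitutions. For $0<i<d$ it is additive on direct sums. So to prove that a concise form $F$ is an apolar limit, it is enough to approximate it by direct sums $F_\nu$ with $h_{F_\nu}(i)\le h_F(i)$ for $2\le i\le d-2$. We use limits of sequences. The sets involved are constructible, so one-parameter algebraic families give the same notion.

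Membership in $\ApoEqu$ is unaffected by unused variables. The same holds for $\ApoLim$. Indeed, along an apolar limit the spaces of essential variables have constant dimension, so they converge, and we may project onto the limit space. Thus we need only consider concise forms.

\subsection{Border rank}
A form has \emph{border rank} at most $s$ if it is a limit of sums of $s$ powers of linear forms. By Sylvester's theorem \cite[Sect.~1.3]{IK}, a binary form of border rank $s\ge1$ has Hilbert function $\min(i+1,s,d-i+1)$. Its apolar ideal has two generators, of degrees $s\le d+2-s$.

Finite Gorenstein subschemes of projective space of length $s\le13$ are smoothable \cite[Thm.~A]{CJN}. A form annihilated by the ideal of such a scheme is therefore a limit of linear combinations of $s$ powers $\ell_i^d$, where the points $[\ell_i]$ tend to the support of the scheme.

\begin{lemma}\label{lem: small rank}
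A quartic $g$ in at most four variables with $h_g(2)=s\le4$ has border rank at most $s$.
\end{lemma}
\begin{proof}
For at most three essential variables this follows from Sylvester's theorem and \cite[Thm.~3.2.1]{LO}. For four we use a standard argument, compare \cite{HMV}. Let $A$ be the apolar algebra. The Hessian of $g$ is non-zero \cite{GN}, so $\ell^2\colon A_1\to A_3$ is bijective for some $\ell\in A_1$. Hence $s=4$ and $\ell\colon A_1\to A_2$ is bijective.

For $a\in A_1$ define an operator $X_a$ on $A_1$ by $\ell X_a(v)=av$. These operators commute, since $\ell^2X_aX_b(v)=abv$. The vector $\ell$ is cyclic for them, so they generate an algebra of length four. Finally $a_1a_2a_3a_4=\ell^3X_{a_1}\dotsm X_{a_4}(\ell)$. So $g$, viewed as a functional on quartic operators, factors through this algebra, and hence through a Gorenstein quotient of it.
\end{proof}

\subsection{The normal form}

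\begin{notation}
In \eqref{eq: normal form}, let $Y$ and $Z$ be the spans of the $y_i$ and of the $z_i$, and let $W=Y\oplus Z$. The operators dual to $x_i,y_i,z_i$ are $\alpha_i,\beta_i,\gamma_i$. We put $T=\C[\beta,\gamma]$, which is the coordinate ring of $\PP W$, and $K=H^\perp\subset T$. Restricting the catalecticant of $G$ gives a pairing
\[
 K_i\times K_{d-i}\to\C .
\]
We denote its rank by $r(i)$ and its left kernel by $J_i\subset K_i$.
\end{notation}

\begin{lemma}\label{lem: Hilbert function}
For $0<i<d$ we have $h_F(i)=2h_H(i)+r(i)$.
\end{lemma}
\begin{proof}
Operators quadratic in $\alpha$ kill $F$. Send the operator $\theta+\sum\alpha_j\theta_j$ of degree $i$, with $\theta,\theta_j\in T$, to the pair $(\theta,a)\in T_i\oplus(T/K)_i$, where $a=\sum\beta_j\theta_j$. This map is onto. The catalecticant of $F$ is the pullback of
\[
 \theta\theta'\hk G+(\theta a'+a\theta')\hk H .
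\]
Row and column operations split this pairing into two copies of the perfect pairing of $T/K$ and the pairing of $G$ on $K$.
\end{proof}

\begin{defn}\label{def: lifts}
Given functions $h$ and $h'$, let $\cL(h,h')\subset S^dY\times S^dW$ be the set of limits of pairs $(H_\nu,G_\nu)$ for which there are non-zero scalars $t_\nu\to0$ with
\[
 h_{H_\nu}(i)\le h(i),\qquad h_{H_\nu+t_\nu G_\nu}(i)\le h'(i)\qquad(2\le i\le d-2).
\]
We say that $(H,G)$ \emph{lifts} if it belongs to $\cL(h_H,h_H+r)$.
\end{defn}

Each set $\cL(h,h')$ is closed. For $d=4$ or $5$ only the inequalities with $i=2$ matter.

\begin{lemma}\label{lem: lifts}
If $F$ is concise and $(H,G)$ lifts, then $F$ is an apolar limit.
\end{lemma}
\begin{proof}
The direct sums $t_\nu^{-1}\big((H_\nu+t_\nu G_\nu)(y,z)-H_\nu(y-t_\nu x)\big)$ tend to $F$. By Lemma~\ref{lem: Hilbert function} their Hilbert functions are at most $h_F$.
\end{proof}

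\begin{lemma}\label{lem: unobstructed}
Suppose that $d=4$ and the multiplication $S^2J_2\to T_4$ is injective, or that $d=5$ and $J_2\otimes J_3\to T_5$ is injective. Then there are forms $G_t\to G$, defined for all small $t$, with $h_{H+tG_t}(2)\le h_H(2)+r(2)$. In particular $(H,G)$ lifts.
\end{lemma}
\begin{proof}
Consider the catalecticant of $H+tG'$ for $(G',t)$ near $(G,0)$. Take the Schur complement of a maximal block on which $H$ is invertible, and divide it by $t$. The result is holomorphic, and at $t=0$ it is the pairing of $G'$ on $K_2\times K_{d-2}$. Now take the Schur complement of a maximal block on which $G$ is invertible. We obtain a pairing $\Sigma(G',t)$ on $J_2\times J_{d-2}$, symmetric if $d=4$, whose vanishing gives the required bound.

We have $\Sigma(G,0)=0$. The derivative of $\Sigma$ with respect to $G'$ at this point is the transpose of the multiplication map. So the implicit function theorem applies.
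\end{proof}

The hypothesis is automatic if $d=4$ and $\dim J_2\le2$, or if $d=5$ and $\dim J_2\le1$.

\section{Apolar limits for $k=1$}\label{sect: k=1}

In this section $H=y^d$ and $T=\C[\beta,\gamma_1,\dotsc,\gamma_m]$. Let $p=[y]\in\PP W$, and let $\gotp=\langle\gamma_1,\dotsc,\gamma_m\rangle$ be its ideal, so that $K_i=\gotp_i$ for $i\le d$. The tangent space of $\PP W$ at $p$ is identified with $Z$. We put $R=\C[\gamma]$ and write
\[
 G=\sum y^{d-i}g_i,\qquad g_i\in S^iZ .
\]
For any function $r$, let $\cL_r$ be the set of limits of forms $G_\nu$ with $h_{y^d+t_\nu G_\nu}\le1+r$ in degrees $2,\dotsc,d-2$, for some non-zero $t_\nu\to0$. We say that $G$ lifts if $(y^d,G)$ does, that is, if $G\in\cL_r$ for its own function $r$. When $d\le5$ we regard $r$ as the single number $r(2)$.

\begin{thm}\label{thm: k=1}
Every $G$ lifts if $m\le2$, if $m=3$ and $d\in\{4,5\}$, or if $m=4$ and $d=4$.
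\end{thm}

This is the union of Propositions~\ref{prop: m=2}, \ref{prop: m=3} and \ref{prop: m=4}.

\subsection{Elementary operations}

\begin{lemma}\label{lem: operations}
Let $w\in W$.
\begin{enumerate}
\item In the definition of $\cL_r$ one may replace $y^d$ by $y_\nu^d$, where $y_\nu\to y$ in $W$.
\item If $G\in\cL_r$, then $G+y^{d-1}w\in\cL_r$.
\item If $G\in\cL_r$, then $G+w^d$ and $G+y^{d-2}w^2$ belong to $\cL_{r+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply linear maps which tend to the identity and take $y_\nu$ to $y$. For (2), use (1) and the identity $y^d+tG_\nu=(y-tw/d)^d+t(G_\nu+y^{d-1}w+O(t))$. The first claim of (3) is subadditivity. The second follows, because $y^{d-2}w^2$ is a limit of multiples of $(y+\epsilon w)^d$ modulo $y^{d-1}W$.
\end{proof}

For $f\in J_i$ we have $f\hk G=\lambda(f)y^{d-i}$ for a scalar $\lambda(f)$. Adding $y^{d-1}w$ to $G$, with $w\in Z$, leaves each $J_i$ unchanged. It changes $\lambda(f)$ by a fixed non-zero multiple of $df_p(w)$. Consequently we may assume that any given elements of the spaces $J_i$ with independent differentials at $p$ annihilate $G$.

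If $d\le5$ and $\lambda$ vanishes on $J_2$, then $J_2$ annihilates $y^d+tG$ for all $t$, and so $G$ lifts.

\subsection{Vector bundles of rank two}\label{sect: bundles}
We use the classical interpretation of a point in the span of a curve as an extension class, see \cite{LN}. Let $C\subset\PP W$ be a complete intersection curve which passes through $p$, is smooth at $p$, and satisfies $I_C\subset G^\perp$. It need not be reduced or irreducible. Write $\omega_C=\cO_C(c)$ and $M=\cO_C(c-d)$. By Serre duality, $H^1(M)=H^0(\cO_C(d))^*$ is the space of forms of degree $d$ annihilated by $I_C$. The image of $G$ in $H^1(M(2p))$ defines an extension
\begin{equation}\label{eq: extension}
 0\to M(p)\to E\to\cO_C(-p)\to0 .
\end{equation}
Here $\det E=M$. The inclusion $M\subset M(p)$ gives a section $\sigma$ of $E(d-c)$, whose only zero is a simple zero at $p$. The map $E\to\cO_C(-p)\subset\cO_C$ is the wedge product with $\sigma$.

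The connecting map
\[
 H^0(\cO_C(i)(-p))\to H^1(M(i)(p))=H^0(\cO_C(d-i)(-p))^*
\]
is the pairing defined by $G$. Hence
\begin{equation}\label{eq: J from E}
 J_i/(I_C)_i=\sigma\wedge H^0(E(i))\qquad(0<i\le d).
\end{equation}
Also, $\cO_C(d-i)$ has a section not vanishing at $p$ when $i\le d$. By duality,
\begin{equation}\label{eq: no new sections}
 H^0(M(i)(p))=H^0(M(i))\qquad(i\le d).
\end{equation}
The next lemma says that to lift $G$ it is enough to remove the zero of $\sigma$.

\begin{lemma}\label{lem: bundle}
Suppose $(C,E,\sigma)$ is the member at $s=0$ of a holomorphic family $(C_s,E_s,\sigma_s)$ over a disc, where the $C_s$ are complete intersections of the same type and $\det E_s=M_s=\cO_{C_s}(c-d)$. Assume that the numbers $h^0(E_s(i))$ do not depend on $s$, and that $\sigma_s$ has no zero for $s\ne0$. Then $G$ lifts.
\end{lemma}
\begin{proof}
For $s\ne0$ the section $\sigma_s$ gives an extension $0\to M_s\to E_s\to\cO_{C_s}\to0$. Its class is a form $\Phi_s$ of degree $d$, and its connecting maps are the catalecticants of $\Phi_s$. By \eqref{eq: J from E} and \eqref{eq: no new sections},
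\[
 h_{\Phi_s}(i)=h^0(\cO_{C_s}(i))-h^0(E_s(i))+h^0(M_s(i))=1+r(i)\qquad(0<i<d).
\]
It remains to see how $\Phi_s$ behaves as $s\to0$.

On a neighbourhood $U_0$ of $p$ in the total space, choose coordinates $(u,s)$ and frames compatible with the determinant, such that $\sigma_0=(u,0)$. Write $\sigma_s=(a_s,b_s)$. The function $a_s$ has one simple zero $p_s$, which tends to $p$. The number $\epsilon_s=b_s(p_s)$ tends to zero, and it is non-zero for $s\ne0$.

After shrinking the disc, cover the rest of the total space by open sets $U_i$ which avoid the points $p_s$ and carry holomorphic sections $v_i$ with $\sigma_s\wedge v_i=1$. On $U_0$ take the meromorphic section $v_0=(0,1/a_s)$. The differences $v_i-v_j$ form a cocycle with values in $M_s$, which is holomorphic at $s=0$ too. It defines forms $G_s$ depending continuously on $s$. For $s=0$ the $v_i$ are local splittings of \eqref{eq: extension} twisted by $\cO_C(p)$. So $G_0$ and $G$ have the same image in $H^1(M(2p))$, which gives $G_0-G\in y^{d-1}W$.

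For $s\ne0$ we obtain local splittings of the extension $\Phi_s$ on replacing $v_0$ by
\[
 v_0-\frac{\sigma_s}{\epsilon_sa_s}=\Big(-\frac1{\epsilon_s},\ \frac{\epsilon_s-b_s}{\epsilon_sa_s}\Big),
\]
which is holomorphic. By the residue formula, the class of the principal part $1/a_s$ is a multiple of evaluation at $p_s$, and the factor has a non-zero limit. Thus $\Phi_s=G_s+t_s^{-1}y_s^d$, where $y_s\to y$ and $t_s\to0$. Parts (1) and (2) of Lemma~\ref{lem: operations} finish the proof.
\end{proof}

\subsection{Four variables}

\begin{prop}\label{prop: m=2}
If $m\le2$, then $G$ lifts.
\end{prop}
\begin{proof}
We may add unused variables and set them to zero afterwards, so let $m=2$. Take for $C$ a smooth plane curve through $p$ of degree greater than $d+3$. Then $c>d$.

We use the following theorem of Beauville \cite[Thm.~B, Cor.~2.4]{Beauville}. If a bundle $E$ of rank two on $C$ has as determinant a twist of $\cO_C$, then the $T$-module $\bigoplus H^0(E(i))$ is minimally presented by a skew-symmetric matrix $\psi$ whose Pfaffian defines $C$. Conversely, the cokernel of such a matrix is a bundle of this kind.

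By \eqref{eq: extension} and \eqref{eq: no new sections}, all elements of our module of degree at most zero are multiples of $\sigma$. So the generators can be written $e_0=\sigma,e_1,\dotsc,e_N$, with $N$ odd and with degrees $q_0<0<q_1\le\dotsb\le q_N$. The entry $\psi_{ij}$ has degree $\kappa-q_i-q_j$ for a constant $\kappa$, and it is zero unless this degree is positive. Let $\phi$ be the submatrix with indices $1,\dotsc,N$.

At a point of $C$ the matrix $\psi$ has rank $N-1$, and its kernel is dual to the fibre of $E$. The restriction of a skew form to a hyperplane keeps its rank unless the hyperplane contains the kernel, in which case the rank drops by two. Therefore $\sigma$ is non-zero exactly at those points of $C$ where $\phi$ has rank $N-1$.

The vector with entries $f_i=\sigma\wedge e_i$ lies in the kernel of $\phi$ along $C$. We have $q_1\le d$, by \eqref{eq: J from E} and $J_d=\gotp_d$. So $f_1\ne0$, since otherwise $e_1$ would be a multiple of $\sigma$ by \eqref{eq: no new sections}. It follows that the submatrix with indices $2,\dotsc,N$ is invertible at a general point of $C$. This forces
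\[
 \kappa-q_i-q_{N+2-i}>0\qquad(2\le i\le N).
\]
Otherwise that submatrix, which has size $N-1$, would contain a zero block with $N+1-i$ rows and $i-1$ columns.

We can now define a skew-symmetric matrix $\phi'$ with the same degrees as $\phi$. For $i<j$ let $\phi'_{ij}$ be a positive power of $\beta$, $\gamma_1$ or $\gamma_2$ according as $i+j$ equals $N+2$, $N+1$ or $N$, and let it be zero otherwise. This matrix has rank $N-1$ at every point of the plane. Indeed, we get an invertible anti-triangular submatrix by deleting the index $1$ if $\beta\ne0$, the index $(N+1)/2$ if $\beta=0\ne\gamma_1$, and the index $N$ at the remaining point.

Having rank $N-1$ everywhere is a Zariski open condition. So $\phi+s\phi'$ has this property for all small $s\ne0$. Substitute it for $\phi$ in $\psi$. The Pfaffian, the cokernel and the generator $e_0$ of the new matrix give a family $(C_s,E_s,\sigma_s)$ in which $\sigma_s$ has no zero for $s\ne0$. The numbers $h^0(E_s(i))$ are determined by the degrees in the presentation. So Lemma~\ref{lem: bundle} applies.
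\end{proof}

\subsection{Five variables}
In more variables we keep the bundle fixed and move only the section.

\begin{lemma}\label{lem: surface}
Let $d\in\{4,5\}$, $m\in\{3,4\}$ and $e=d+3-m$. Suppose $m-2$ quadrics in $J_2$ cut out a surface $S$ which is smooth at $p$. Suppose the base locus of $J_e$ contains no surface and no curve through $p$, and some element of $J_e$ has non-zero differential on the tangent plane of $S$ at $p$. Then $G$ lifts.
\end{lemma}
\begin{proof}
A general element of $J_e$ cuts out on $S$ a complete intersection curve $C$, smooth at $p$, with $c=d-2$. Its equations have independent differentials at $p$, so we may assume $I_C\subset G^\perp$. Let $S_0$ be the component of $S$ through $p$.

Suppose first that $J_2$ vanishes on $S_0$. We claim that there is a quadric $\theta$ with $\theta(p)\ne0$ and $\theta J_2\subset I_S$. This is clear if $S_0=S$. Otherwise $S_0$ is a plane, a quadric or a cubic scroll, so it is arithmetically Cohen--Macaulay. The same then holds for the surface linked to $S_0$ by $S$. The Artinian reduction of this linked surface is a proper quotient of that of $S$, so it vanishes in degree two. Thus the linked surface is cut out by quadrics. It misses $p$, which proves the claim. Applying $\theta$ to $Q\hk G=\lambda(Q)y^{d-2}$ shows that $\lambda=0$ on $J_2$, so $G$ lifts.

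Now suppose that $J_2$ does not vanish on $S_0$. Then it vanishes on only finitely many curves of $S_0$. By the hypothesis on $J_e$, the component of $C$ through $p$ is not one of them. We may assume that $\lambda\ne0$ on $J_2$. So a general $Q\in J_2$ has $\lambda(Q)\ne0$, and $p$ is an isolated zero of $Q$ on $C$.

By \eqref{eq: J from E} we have $Q=\sigma\wedge\tau$, where both $\sigma$ and $\tau$ are sections of $E(2)$. If $\tau(p)=0$, then the sequence $0\to M(2)\to E(2)(-p)\to\cO_C(2)(-2p)\to0$ shows that $QT_{d-2}$ annihilates $G$, contrary to $\lambda(Q)\ne0$. So $\tau(p)\ne0$. For small $s\ne0$, a zero of $\sigma+s\tau$ must lie near $p$ and be a zero of $Q$. It must therefore be $p$, which is impossible. Apply Lemma~\ref{lem: bundle} to $(C,E,\sigma+s\tau)$.
\end{proof}

\begin{prop}\label{prop: m=3}
If $m=3$ and $d\in\{4,5\}$, then $G$ lifts.
\end{prop}
\begin{proof}
If some quadric in $J_2$ is smooth at $p$, then Lemma~\ref{lem: surface} applies, since $J_d=\gotp_d$. So assume $J_2\subset R_2$. Then $J_2$ consists of the conics which annihilate $g_3,\dotsc,g_d$, and changing $g_2$ does not increase $r$.

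Suppose that $g_3,\dotsc,g_d$ are forms in a two-dimensional subspace $Z'\subset Z$. Since $\cL_r$ is closed, we may take $g_2$ general. Modulo $y^{d-1}W$ we then have $G=G'+y^{d-2}w^2$, where $w\in Z\setminus Z'$ and $G'$ involves only $y$ and $Z'$. The pairing of $G$ is block diagonal, and that of $G'$ has rank $r-1$. So $G$ lifts by Proposition~\ref{prop: m=2} and Lemma~\ref{lem: operations}.

Otherwise we claim that $J_2$ is spanned by one of the following:
\begin{enumerate}
\item a regular sequence;
\item two conics $ab_1$, $ab_2$ with a common linear factor;
\item the maximal minors of a $2\times3$ matrix $A$ with entries in $R_1$, generating an ideal of codimension two.
\end{enumerate}
This is clear if $\dim J_2\le2$, so let $\dim J_2\ge3$. A common factor of $J_2$ would annihilate $g_3,\dotsc,g_d$, so there is none. If $J_2$ has no base point in $\PP Z$, it contains a regular sequence of length three. A fourth conic would make the ideal contain all cubics, so we are in case (1).

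In the remaining case the base scheme $\Gamma$ of $J_2$ is a non-empty proper subscheme of a complete intersection $O$ of two conics of $J_2$. For $Q\in J_2$, the annihilator of $Q$ on $O$ defines a subscheme of length at most three. This subscheme imposes independent conditions on lines, since $O$ has no collinear subscheme of length three. Hence the multiples of $Q$ in any degree $i\ge3$ fill the ideal which $Q$ generates on $O$. So $J_2$ generates $I_\Gamma$ in these degrees, and $g_3,\dotsc,g_d$ are forms in the span of $\Gamma$. Therefore $\Gamma$ has length three and spans the plane. The Hilbert--Burch theorem gives case (3).

In each case a basis $Q_i$ of $J_2$ deforms to quadrics $Q_{i,s}\in T_2$ which generate ideals with constant Hilbert function and satisfy $Q_{i,s}(y)=t\lambda(Q_i)$, where $t=s$ or $t=s^2$. In case (1) take $Q_i+s\lambda(Q_i)\beta^2$. In case (2) take $(a+s\beta)(b_i+s\lambda(Q_i)\beta)$. In case (3) take the minors of $A+s\beta A_0$, where $A_0$ is a constant matrix with minors $\lambda(Q_i)$.

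The linear maps $\Psi_s\colon\Phi\mapsto(Q_{i,s}\hk\Phi)_i$ on $S^dW$ have constant rank, and $\Psi_s(y^d)=d(d-1)t\,\Psi_0(G)$. So $\Psi_0(G)$ lies in the image of every $\Psi_s$, and there are forms $G_s\to G$ with $\Psi_s(G_s)=\Psi_0(G)$. The form $y^d-d(d-1)tG_s$ is annihilated by all the $Q_{i,s}$. Hence $G$ lifts.
\end{proof}

\subsection{Quartics in six variables}

\begin{prop}\label{prop: m=4}
If $m=4$ and $d=4$, then $G$ lifts.
\end{prop}
\begin{proof}
We use induction on $r=14-\dim J_2$. Let $B$ be the symmetric pairing of $G$ on $\gotp_2$, and let $N\subset\gotp_2^*=S^2W/\langle y^2\rangle$ be the annihilator of $J_2$. Then $N$ is the image of $B$. It carries the non-degenerate inverse form $\langle Q\hk G,Q'\hk G\rangle=QQ'\hk G$.

\emph{Step 1.} The pairings of $w^4$ and $y^2w^2$ have rank at most one, with images spanned by $w^2$ and $yw$. Suppose that one of these vectors lies in $N$ and is not isotropic. Subtracting a suitable multiple of the corresponding quartic from $G$ then lowers $r$ by one, and we finish by induction and Lemma~\ref{lem: operations}. So assume that all vectors $w^2$ and $yw$ in $N$ are isotropic.

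\emph{Step 2.} Let $D\subset Z$ be a subspace of dimension $e$ with $yD\subset N$. The annihilator of $yD$ in $\gotp_2$ is $U=R_2+\beta D^\perp$, where $D^\perp\subset R_1$. Since $yD$ is totally isotropic, $B|_U$ has rank $s=r-2e$. We claim that $G$ lifts if $B|_U$ is a limit of pairings on $U$ defined by sums of $s$ fourth powers.

The quartics whose pairing vanishes on $U$ form the space
\[
 \mathcal A=y^3W+y^2DZ+yS^3D .
\]
By Lemma~\ref{lem: operations} it is enough to show that $\mathcal A\subset\cL_{2e}$. Let $G'=\sum y^{4-i}g_i'\in\mathcal A$ and put $g'=\sum(4-i)!\,g_i'$. In the chart $\beta=1$, the functional defined by $G'$ on $T_4$ factors through the local Gorenstein algebra $R/(g')^\perp$. The derivatives of $g'$ are contained in the span of $g'$ itself, $e$ of its first derivatives, $D$ and $1$. So this algebra has length at most $2e+2\le10$.

Hence $G'$ is a limit of sums $G'_\nu=\sum_{i=1}^{2e+2}c_i\ell_i^4$ in which all $\ell_i$ tend to $y$. If the coefficients are bounded, then $G'$ is a multiple of $y^4$. Otherwise we may assume $c_1\to\infty$. Then $\ell_1^4-c_1^{-1}G'_\nu$ is a sum of $2e+1$ fourth powers, so $G'\in\cL_{2e}$. This proves the claim.

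\emph{Step 3.} Let $\rho$ be the dimension of the space of differentials at $p$ of the quadrics in $J_2$. Here we treat $\rho\le1$.

Suppose $\rho=0$. By Lemma~\ref{lem: unobstructed} we may assume $\dim J_2\ge3$. Take $D=Z$. Then $s\le3$, and $B|_U$ is the catalecticant of $g_4$. Step 2 applies by Lemma~\ref{lem: small rank}.

Suppose $\rho=1$. Then $J_2=\langle Q\rangle\oplus(J_2\cap R_2)$, where $Q=\beta\gamma+Q'$ with $0\ne\gamma\in R_1$ and $Q'\in R_2$. Since $Q$ is transcendental over $R$, Lemma~\ref{lem: unobstructed} applies if $\dim J_2\le3$. Otherwise take $D=\ker\gamma$. Then $s\le4$ and $U=R_2\oplus\langle Q\rangle$, so $h_{g_4}(2)=s$. By Lemma~\ref{lem: small rank}, $g_4$ is a limit of sums $\sum_{i=1}^sw_i^4$ with $w_i\in Z$, and we may assume $\gamma(w_i)\ne0$. Choose scalars $c_i$ with $Q(w_i+c_iy)=0$. The pairings of $\sum(w_i+c_iy)^4$ have $Q$ in their kernel, so on $U$ they tend to $B|_U$. Again Step 2 applies.

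\emph{Step 4.} Let $\rho\ge2$. If $J_2$ has a common factor, this factor does not vanish at $p$. Then a basis of $J_2$ has independent differentials, so we may assume $\lambda=0$ on $J_2$, and $G$ lifts.

Otherwise two general quadrics of $J_2$ cut out a surface $S$ smooth at $p$. The space of cubics annihilated by $J_3$ is $R_1\hk G+\langle y^3\rangle$, of dimension at most five. So the base locus of $J_3$ contains no surface, and no irreducible curve other than a line. Lemma~\ref{lem: surface} therefore applies, except in two cases.

In the first case the base locus contains a line $\PP L$ through $p$. For each $\ell\in L\setminus\langle y\rangle$ there is $\gamma_\ell\in R_1$ with $\gamma_\ell\hk G\equiv\ell^3$ modulo $y^3$. In particular $\ell^2\in N$. The vector $\gamma_\ell^2\hk G=3\gamma_\ell(\ell)\ell^2$ has square $6\gamma_\ell(\ell)^3$, so $\gamma_\ell$ vanishes on $L$ by Step 1. The $\gamma_\ell$ span a space of dimension at least three, so they span $L^\perp$. Hence $G\in W\cdot S^3L$. Moreover $N$ contains the totally isotropic plane $S^2L/\langle y^2\rangle$, so $r\ge4$. Choose pairwise independent $\ell_1,\dotsc,\ell_5\in L$ with $\sum\ell_i^4=y^4$, and write $G=\sum w_i\ell_i^3$. Then
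\[
 \sum_{i=1}^5(\ell_i+tw_i/4)^4=y^4+tG+O(t^2),
\]
so $G\in\cL_4\subset\cL_r$.

In the second case all differentials of $J_3$ vanish on the tangent plane $D\subset Z$ of $S$. Then there are $\gamma_w\in R_1$, linear in $w\in D$, with $\gamma_w\hk G\equiv y^2w$ modulo $y^3$. We get $\beta\gamma_w\hk G=2yw$ in $N$, and $\langle 2yw,2yw'\rangle=2\gamma_w(w')$. By Step 1 this is zero, so the $\gamma_w$ span $D^\perp$. Hence $g_4\in S^4D$ and $G-g_4\in\mathcal A$. So $B|_U$ is the pairing of the binary quartic $g_4$, and Step 2 applies.
\end{proof}

\section{Apolar limits for $k\ge2$}\label{sect: k>1}

Throughout this section $F$ is a concise form \eqref{eq: normal form} and $d\ge4$. Then $H$ is concise in $Y$.

\subsection{Binary forms}

\begin{prop}\label{prop: binary}
If $k=2$ and $m=0$, then $(H,G)$ lifts.
\end{prop}
\begin{proof}
Let $f$ be a generator of $K$ of least degree $a$. If $2a>d$, then $h_H$ is the largest Hilbert function of a binary form, and there is nothing to prove. Otherwise let $b$ be the border rank of $f^2\hk G$. We have $r(i)=0$ for $i<a$. For $a\le i\le d/2$ both $K_i$ and $K_{d-i}$ consist of the multiples of $f$, so $r(i)=\min(i-a+1,b)$. Thus
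\[
 h_H(i)+r(i)=\min(i+1,a+b)\qquad(i\le d/2).
\]
Consider all triples $(f,H,G)$ such that $0\ne f\in T_a$, $f\hk H=0$, and $f^2\hk G$ has border rank at most $b$. They form an affine bundle over the irreducible variety of pairs $(f,f^2\hk G)$. The sets in Definition~\ref{def: lifts} are closed, so it is enough to treat a general triple. For such a triple
\[
 H=\sum_{i=1}^a\ell_i^d,\qquad G=\sum_{i=1}^aw_i\ell_i^{d-1}+\sum_{j=1}^bu_j^d,
\]
with linear forms $\ell_i,w_i,u_j$. Then $\sum(\ell_i+tw_i/d)^d+t\sum u_j^d=H+tG+O(t^2)$ is a sum of $a+b$ powers, as required.
\end{proof}

\subsection{Quartics and quintics}

\begin{prop}\label{prop: k=2 m=1}
If $k=2$, $m=1$, $d\in\{4,5\}$ and $h_H(2)=3$, then $(H,G)$ lifts.
\end{prop}
\begin{proof}
Here $K_2=\gamma T_1$. Lemma~\ref{lem: unobstructed} applies if $d=4$, and also if $d=5$ and $r(2)\ge2$.

Let $d=5$ and $r(2)=1$. We have $K_3=\gamma T_2\oplus\langle f\rangle$ for a cubic $f\in\C[\beta]$. Since two independent linear operators kill both $\gamma^2\hk G$ and $\gamma f\hk G$, there are a non-zero $\ell\in W$ and scalars $c,c'$ with
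\[
 \gamma^2\hk G=c\ell^3,\qquad\gamma f\hk G=c'\ell .
\]
As $\gamma$ and $f$ are coprime, these equations have a solution $G$ if and only if $6cf(\ell)=c'\gamma(\ell)$. This condition defines an irreducible hypersurface in the space of quadruples $(f,\ell,c,c')$. The pairs $(H,G)$ which satisfy the equations and $f\hk H=0$ form an affine bundle over it. For a general member, $f$ has distinct roots and $\gamma(\ell)\ne0$, so that
\[
 H=\sum_{i=1}^3\ell_i^5,\qquad G=\sum_{i=1}^3w_i\ell_i^4+c''\ell^5,\qquad\ell_i\in Y,\ w_i\in W.
\]
We conclude as in Proposition~\ref{prop: binary}. If $r(2)=0$, the same argument works with $c=c'=c''=0$.
\end{proof}

\begin{prop}\label{prop: k=2 m=2}
If $k=2$, $m=2$, $d=4$ and $h_H(2)=3$, then $F$ is an apolar limit.
\end{prop}
\begin{proof}
Put $r=r(2)$, so that $h_F(2)=6+r$. Here $K_2=\gamma_1T_1+\gamma_2T_1$. We first show that $G$ is a limit of forms
\begin{equation}\label{eq: scroll}
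 \sum_{a=1}^ru_a^4+z_1P_1+z_2P_2+G_0,\qquad u_a\in W,\quad P_i\in S^3Y,\quad G_0\in S^4Y.
\end{equation}
The last three terms describe all quartics whose pairing on $K_2$ is zero.

The pairing of $G$ is the pullback of the standard symmetric form under a surjection $v\colon K_2\to\C^r$. Put $v_i(\theta)=v(\gamma_i\theta)$ for $\theta\in T_1$. The expression $v_1(\theta)\cdot v_2(\theta')$ is symmetric in $\theta$ and $\theta'$. So the image of $(v_1,v_2)$ lies in a Lagrangian subspace $\Lambda\subset\C^r\oplus\C^r$.

Conversely, a linear map $(v_1,v_2)\colon T_1\to\Lambda$ comes from a map on $K_2$ exactly when $v_1(\gamma_2)=v_2(\gamma_1)$. These $r$ linear conditions are independent, because the two projections of $\Lambda$ together span $\C^r$. So $v$ can follow any small perturbation of $\Lambda$. A general Lagrangian is the graph of a symmetric matrix with distinct eigenvalues $\xi_a$. In an orthonormal eigenbasis, the coordinates $v^a$ of $v$ are subject only to the conditions $v^a(\gamma_2\theta)=\xi_av^a(\gamma_1\theta)$. After a further perturbation $v^a(\gamma_1^2)\ne0$. Then $v^a$ is a multiple of evaluation at the point $\theta\mapsto v^a(\gamma_1\theta)$ of $W$. This proves the assertion.

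It remains to treat a general $G$ of the form \eqref{eq: scroll}, and to approximate $F$ by direct sums with $h(2)\le6+r$. If $r\ge3$, choose coordinates with $u_1=z_1$, $u_2=z_2$ and $u_3=z_1+z_2+y_1$. Then $J_2$ lies in the span of
\[
 \gamma_1\beta_2,\quad\gamma_2\beta_2,\quad\gamma_1(\beta_1-\gamma_2),\quad\gamma_2(\beta_1-\gamma_1).
\]
These quadrics define a birational map of $\PP^3$, so they are algebraically independent. Hence Lemma~\ref{lem: unobstructed} applies.

If $r\le2$, choose coordinates with $u_a=z_a$. Then $G=G'(y,z_1)+G''(y,z_2)$, where the ranks of the pairings of $(H,G')$ and $(H,G'')$ add up to $r$. Lemma~\ref{lem: unobstructed} applies to both of these ternary pairs. The direct sums
\[
 t^{-1}\big((H+tG'_t)(y,z_1)-(H-tG''_{-t})(y-tx,z_2)\big)
\]
tend to $F$ and have $h(2)\le6+r$.
\end{proof}

\begin{proof}[Proof of the positive part of Theorem~\ref{thm: main}]
For $d=3$ all concise forms have the same Hilbert function, as observed in \cite{BBKT}. So let $d\ge4$, and let $F$ be a concise form \eqref{eq: normal form}. For $k=1$ use Theorem~\ref{thm: k=1} and Lemma~\ref{lem: lifts}.

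Suppose $k=2$ and $h_H(2)=2$. Then $H$ is killed by a product of two linear operators in $\C[\beta]$, so one of its first derivatives is a non-zero power. Thus $\alpha\hk F=y^{d-1}$ for some $y\in Y$ and some $\alpha$ in the span of the $\alpha_i$. Since $\alpha(y)=0$, the form $F$ also has a normal form with $k=1$. The other cases with $k=2$ are covered by Propositions~\ref{prop: binary}, \ref{prop: k=2 m=1} and \ref{prop: k=2 m=2}.

There remains $k=3$, $m=0$, $d=4$. A concise ternary quartic has $h_H(2)\ge3$, so $\dim J_2\le3$. A quadratic relation among three independent conics can be written as $Q_1Q_2=Q_3^2$. By unique factorization the conics then span $\langle a^2,ab,b^2\rangle$ for some linear operators $a,b$. A quartic killed by these has the shape $\ell^3\ell'$ and is not concise. So there is no such relation, and Lemma~\ref{lem: unobstructed} applies.
\end{proof}

\section{Limits which are not apolar limits}\label{sect: counterexamples}

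A form \eqref{eq: normal form} is always a limit of direct sums, by the formula in the proof of Lemma~\ref{lem: lifts}. So if it is concise it belongs to $\ApoEqu$.

\subsection{A necessary condition}
Let $\cP$ be the span of the derivatives of $F$ with respect to the $x_i$ and the $z_i$. Regard $F$ as a function on the space of linear operators. For a linear operator $\delta$ put
\[
 G^\delta(y,z)=F\Big(\sum y_i\beta_i+z\delta\Big),
\]
which is a form in $k+1$ variables. If $m=1$, then $G^\gamma=G$. The first half of the next proof computes the matrix algebra attached to $F$ in \cite{Kleppe}, called the centroid in \cite{CFJ}.

\begin{lemma}\label{lem: necessary}
Let $F$ be concise, with $m\ge1$ and $d\ge3$. Assume that
\begin{enumerate}
\item[(a)] at most $k-2$ independent quadrics in $\C[\beta]$ annihilate $H$;
\item[(b)] every form of degree $d$ whose first derivatives all lie in $\cP$ is a multiple of $H$.
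\end{enumerate}
Suppose $F$ is an apolar limit. Then there are a linear operator $\delta\in\langle\alpha,\gamma\rangle\setminus\langle\alpha\rangle$, forms $H_\nu(y)\to H$ and $G_\nu(y,z)\to G^\delta$, and non-zero scalars $t_\nu\to0$, such that $\Phi_\nu=H_\nu+t_\nu G_\nu$ satisfies
\[
 h_{\Phi_\nu}(i)\le h_H(i)+r(i)\qquad(0<i<d).
\]
If $m=1$, we may take $\delta=\gamma$.
\end{lemma}
\begin{proof}
Let $\Psi$ be a form of degree $d$ whose first derivatives are derivatives of $F$. We show that $\Psi\in\langle F,H\rangle$. Write $a\hk\Psi=L(a)\hk F$ for a linear map $L$. The quadrics $aL(b)-bL(a)$ annihilate $F$. They therefore annihilate the derivatives of $H$, and so $H$ itself.

Use a bar for reduction modulo the $\alpha_i$ and $\gamma_i$. If $\overline{L(a)}$ were not a multiple of $\bar a$, then the reductions of these quadrics, for varying $b$, would span at least $k-1$ dimensions, even modulo $\bar a$. This contradicts (a). So $\overline{L(a)}=c\bar a$ for a constant $c$. The derivatives of $\Psi-cF$ then lie in $\cP$, and (b) applies.

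Now let $F_\nu=F'_\nu+F''_\nu$ be direct sums tending to $F$ with $h_{F_\nu}=h_F$, where $F''_\nu$ involves at most $n/2$ variables. Passing to a subsequence, choose $t_\nu$ so that $-t_\nu F''_\nu$ has a non-zero limit $\Psi$. Since $F$ is concise, the spaces of first derivatives of the $F_\nu$ converge to that of $F$. Hence $\Psi\in\langle F,H\rangle$. Every form $F+cH$ is concise by Lemma~\ref{lem: Hilbert function}, whereas $\Psi$ is not. So we may assume $\Psi=H$. Moreover $t_\nu\to0$, since otherwise a subsequence of the non-concise forms $F'_\nu$ would tend to some $F+cH$. For large $\nu$ and $0<i<d$,
\[
 h_{F'_\nu}(i)=h_F(i)-h_{F''_\nu}(i)\le h_F(i)-h_H(i)=h_H(i)+r(i).
\]

The linear operators which kill $F''_\nu$ form a space of dimension at least $n/2>k$. Along a subsequence these spaces converge to a subspace of $\langle\alpha,\gamma\rangle$, which is the whole space if $m=1$. So there are $\delta_\nu\to\delta$ with $\delta_\nu\hk F''_\nu=0$, where $\delta$ is as in the statement. Let $H_\nu$ and $G_\nu$ be the restrictions of $-t_\nu F''_\nu$ and of $F_\nu$ to the span of the $\beta_i$ and $\delta_\nu$. Then $H_\nu$ does not involve $z$, and $\Phi_\nu$ is the restriction of $t_\nu F'_\nu$.
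\end{proof}

We will set these upper bounds against the following lower bound.

\begin{lemma}\label{lem: rank}
Let $A_\nu\to A$ and $B_\nu\to B$ be bilinear pairings with $\rank A_\nu=\rank A$, and let $0\ne t_\nu\to0$. Let $B'$ be the restriction of $B$ to the left and right kernels of $A$. Then $\rank(A_\nu+t_\nu B_\nu)\ge\rank A+\rank B'$ for large $\nu$.
\end{lemma}
\begin{proof}
After changes of bases tending to the identity, we have $A_\nu=A$. The Schur complement of a maximal invertible block of $A$, divided by $t_\nu$, then tends to $B'$.
\end{proof}

\subsection{Degree at least six}
Our first examples are Perazzo forms. For their Hilbert functions in five variables see \cite{FMM}.

\begin{prop}\label{prop: Perazzo}
Let $n\ge5$. Suppose that $d$ is even and $d\ge2n-4$, or that $d$ is odd and $d\ge2n-1$. Then $\ApoEqu\setminus\ApoLim$ contains a concise form.
\end{prop}
\begin{proof}
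Put $k=2$, $m=n-4$, $a=\lfloor d/2\rfloor$, $b=d-a$ and $H=y_1^ay_2^b$. For a binary form $P$ write $P'=\beta_1^{a+1}\hk P$ and $P''=\beta_2^{b+1}\hk P$. The map $P\mapsto(P',P'')$ gives an isomorphism
\[
 S^{d-1}Y/(T_1\hk H)\cong S^{b-2}Y\oplus S^{a-2}Y
\]
of spaces of dimension $d-2$. Call $P$ \emph{degenerate} if the subspace $T_{b-a}\hk P'+\langle P''\rangle$ of $S^{a-2}Y$ has dimension less than $b-a+2$. The degenerate classes form a cone of codimension $a-2$ if $d$ is even, and $a-3$ if $d$ is odd. In both cases the codimension is at least $m$. Let $P_1,\dotsc,P_m$ be general. Then the span $\Pi$ of their classes meets this cone only at zero. Take $G=\sum z_iP_i$.

The form $F$ is concise and satisfies (a). To check (b), let $\Psi\in S^dY\setminus\langle H\rangle$, so that $(\Psi',\Psi'')\ne0$. If the classes of the two derivatives of $\Psi$ span one dimension, then $\Psi'$ and $\Psi''$ are multiples of powers of the same linear form. These classes are then degenerate, so they do not both lie in $\Pi$. If they span two dimensions, then containing them is a condition of codimension $2(d-2-m)>d-1$ on $\Pi$, or is impossible. Since $\Psi$ modulo $H$ varies in $\PP^{d-1}$, a general $\Pi$ satisfies none of these conditions. So (b) holds.

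Suppose $F$ is an apolar limit, and take $\Phi_\nu$ from Lemma~\ref{lem: necessary}. The space $K_a$ lies in the ideal of the $\gamma_i$. This ideal meets $K_b$ in a subspace of codimension $b-a$. As $G$ is linear in the $z_i$, we get $r(a)\le b-a$, and so
\[
 h_{\Phi_\nu}(a)\le b+1 .
\]
On the other hand $G^\delta=zP$, where $P$ is not degenerate. So the pairing of $G^\delta$ between the parts of $H^\perp$ of degrees $a-1$ and $b+1$ has rank $b-a+2$. Since $h_{H_\nu}(a-1)=h_H(a-1)=a$, Lemma~\ref{lem: rank} gives
\[
 h_{\Phi_\nu}(a-1)\ge b+2 .
\]
But the Hilbert function of a ternary form is non-decreasing up to degree $d/2$, by \cite[Thm.~4.2]{Stanley}. This is a contradiction.
\end{proof}

For $m=1$ the proof works for every $P_1$ which is not degenerate. This covers Example~\ref{example: sextic}.

In five variables Proposition~\ref{prop: Perazzo} misses only the degree $7$ among the degrees $d\ge6$. There we use a Young flattening, in the sense of Landsberg and Ottaviani \cite{LO}.

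\begin{prop}\label{prop: septic}
The concise septic \eqref{eq: normal form} in five variables with $H=y_1^3y_2^4$ and $G=y_1^3z^4+y_2^6z$ is not an apolar limit.
\end{prop}
\begin{proof}
Condition (a) is clear. We have $\cP=\langle y_1^2y_2^4,\ y_1^3y_2^3,\ 4y_1^3z^3+y_2^6\rangle$. A form with all derivatives in $\cP$ contains none of the monomials $y_1^4z^3$, $y_1^3y_2z^3$, $y_1^3z^4$. So its derivatives lie in the span of the first two generators of $\cP$, and (b) follows.

Here $K=\langle\gamma,\beta_1^4,\beta_2^5\rangle$. For $i\le3$ we have $K_i=\gamma T_{i-1}$, so $r(i)=\dim(\gamma K_{7-i}\hk G)$. We find
\[
 \gamma K_4\hk G=\langle y_1^2,y_1z,z^2\rangle,\qquad\gamma K_5\hk G=\langle y_1,y_2,z\rangle .
\]
Suppose $F$ is an apolar limit. Then Lemmas~\ref{lem: necessary} and \ref{lem: rank} give $h_{\Phi_\nu}(3)\le7$ and $h_{\Phi_\nu}(2)=6$.

For a ternary septic $\Phi$ define a skew form on triples of cubic operators by
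\[
 \Omega_\Phi(s,s')=\det\begin{pmatrix}\beta_1&\beta_2&\gamma\\ s_1&s_2&s_3\\ s_1'&s_2'&s_3'\end{pmatrix}\hk\Phi .
\]
It factors through $A_3^{\oplus3}$, where $A$ is the apolar algebra of $\Phi$. Its kernel there contains the image of the injection $A_2\to A_3^{\oplus3}$, $\theta\mapsto(\beta_1\theta,\beta_2\theta,\gamma\theta)$. Hence $\rank\Omega_{\Phi_\nu}\le21-6=15$.

Modulo $\gamma$ the determinant is $(\beta_1s_2-\beta_2s_1)s_3'-(\beta_1s_2'-\beta_2s_1')s_3$. So $\Omega_H$ and $\Omega_{H_\nu}$ both have rank $2h_H(3)=8$. The kernel of $\Omega_H$ contains all triples in $\C[\beta_1,\gamma]$ with $s_1$ and $s_3$ divisible by $\gamma$. Since $\beta_2\gamma^2$ kills $G$, on these triples
\[
 \Omega_G(s,s')=\big(s_2(\beta_1s_3'-\gamma s_1')-s_2'(\beta_1s_3-\gamma s_1)\big)\hk y_1^3z^4 .
\]
Here $s_2$ runs through $\C[\beta_1,\gamma]_3$ and, independently, $\beta_1s_3-\gamma s_1$ runs through $\gamma\,\C[\beta_1,\gamma]_3$. So this form has rank $2h_{y_1^3z^3}(3)=8$. Lemma~\ref{lem: rank} gives $\rank\Omega_{\Phi_\nu}\ge16$, a contradiction.
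\end{proof}

\subsection{Quartics and quintics in seven variables}
Now let $k=3$ and $m=1$. We number the variables of $Y$ as $y_0,y_1,y_2$, and take $G=zP(y)$. In both examples, every quadric in $\C[\beta]$ which kills $H$ also kills $P$. It follows that
\begin{equation}\label{eq: block rank}
 h_H(2)+r(2)=\dim(T_2\hk H+T_1\hk P).
\end{equation}
Suppose we have forms $\Phi_\nu$ as in Lemma~\ref{lem: necessary}. After substituting $z/t_\nu$ for $z$, we may write
\[
 \Phi_\nu=H'_\nu(y)+zP_\nu(y)+z^2(\dotsb),\qquad H'_\nu\to H,\quad P_\nu\to P.
\]
Consider the block of the catalecticant of $\Phi_\nu$ which pairs $\C[\beta]_2\oplus\gamma\,\C[\beta]_1$ with $\C[\beta]_{d-2}$. It depends only on $H'_\nu$ and $P_\nu$, and its limit has rank \eqref{eq: block rank}. So for large $\nu$ the block has the same rank as its limit, and the same rank as the whole catalecticant. Therefore \emph{the left and right kernels of the block annihilate $\Phi_\nu$, and they converge to the kernels of the limit block}.

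\begin{prop}\label{prop: quartic}
The concise quartic \eqref{eq: normal form} with
\[
 H=\tfrac1{24}(y_1^4+12y_0y_1^2y_2+6y_0^2y_2^2),\qquad G=zP,\qquad P=\tfrac16(y_0^3+y_2^3)
\]
is not an apolar limit.
\end{prop}
\begin{proof}
Let $q=\beta_0\beta_2-\beta_1^2$. The substitution $\beta_i\mapsto u^i$ identifies the forms of degree $j$ killed by $q$ with the functionals on polynomials in $u$ of degree at most $2j$. Then $H$ is the coefficient of $u^4$, and $P$ is the sum of the coefficients of $u^0$ and $u^6$. Thus $h_H(2)=5$, and (a) holds.

A quartic with all derivatives in $\cP$ is killed by $q$. So it corresponds to a functional $(c_0,\dotsc,c_8)$, and we have $c_{j+1}=c_{j+5}=0$ and $c_j=c_{j+6}$ for $j=0,1,2$. Only $c_4$ can be non-zero, so (b) holds.

Suppose $F$ is an apolar limit. The right kernel of the limit block contains $q$. The left kernel contains $\gamma\beta_i-q_i$, where $(q_0,q_1,q_2)=(\beta_2^2,0,\beta_0^2)$. Hence $\Phi_\nu$ is annihilated by a quadric $q_\nu=\sum c_{ij,\nu}\beta_i\beta_j$ tending to $q$, and by quadrics $\gamma\beta_i-q_{i,\nu}$ with $q_{i,\nu}\to q_i$ in $\C[\beta]_2$. Then
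\[
 0=\gamma^2q_\nu\hk\Phi_\nu=\sum c_{ij,\nu}\,q_{i,\nu}q_{j,\nu}\hk H'_\nu .
\]
The right side tends to $(q_0q_2-q_1^2)\hk H=1$, a contradiction.
\end{proof}

\begin{prop}\label{prop: quintic}
Let $\Theta=\frac18y_0^2y_1^2y_2^2$ and $a=\beta_0+\beta_1+\beta_2$. The concise quintic \eqref{eq: normal form} with $H=a\hk\Theta$, $G=zP$ and $P=\beta_1\beta_2\hk\Theta$ is not an apolar limit.
\end{prop}
\begin{proof}
Let $A=\C[\beta]/\langle\beta_0^3,\beta_1^3,\beta_2^3\rangle$ be the apolar algebra of $\Theta$. Then $\dim A_2=6$ and $\dim A_3=7$, and $A_3/aA_2$ has the basis $\beta_1^2\beta_2$. Hence $h_H(2)=6$, so (a) holds, and the number \eqref{eq: block rank} is $7$.

A quintic with all derivatives in $\cP$ is killed by the $\beta_i^3$. So it equals $b\hk\Theta$ for some $b\in A_1$, and $bA_1\subset aA_1+\langle\beta_1\beta_2\rangle$. Reducing modulo $a$ shows that $b$ is a multiple of $a$. So (b) holds.

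The right kernel of the limit block is spanned by the $\beta_i^3$. Put
\[
 e=\beta_0^2+\beta_1^2+\beta_2^2-\beta_0\beta_1-\beta_0\beta_2-\beta_1\beta_2,\qquad w=\beta_1^2-\beta_1\beta_2+\beta_2^2 .
\]
Since $ae=\sum\beta_i^3-3\beta_0\beta_1\beta_2$, the left kernel contains $\gamma\ell_i-q_i$ for $i=1,2$, where
\[
 \ell_1=a,\quad q_1=\beta_1\beta_2,\qquad\ell_2=\beta_0,\quad q_2=-e/3 .
\]
The right kernel has no base point, and it contains $\beta_1^3+\beta_2^3=\ell_1w-\ell_2w$.

Suppose $F$ is an apolar limit. Then $\Phi_\nu$ is annihilated by quadrics $\gamma\ell_{i,\nu}-q_{i,\nu}$ tending to the two above. Vanishing at the common zero of $\ell_{1,\nu}$ and $\ell_{2,\nu}$ imposes one condition on the right kernel, both for large $\nu$ and in the limit. So $\Phi_\nu$ is also annihilated by a cubic $\theta_\nu=\ell_{1,\nu}w_{1,\nu}-\ell_{2,\nu}w_{2,\nu}$, with $w_{i,\nu}\to w$ in $\C[\beta]_2$. Then
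\[
 0=\gamma^2\theta_\nu\hk\Phi_\nu=(q_{1,\nu}w_{1,\nu}-q_{2,\nu}w_{2,\nu})\hk P_\nu .
\]
The right side tends to the coefficient of $\beta_0^2\beta_1^2\beta_2^2$ in $\beta_1\beta_2w(\beta_1\beta_2+e/3)$. This coefficient is $-1/3$, a contradiction.
\end{proof}

Propositions~\ref{prop: Perazzo}--\ref{prop: quintic} prove Theorem~\ref{thm: counterexamples}. This also completes the proof of Theorem~\ref{thm: main}.

\section{Further questions}\label{sect: questions}

By Theorem~\ref{thm: main}, the least number of variables of a form in $\ApoEqu\setminus\ApoLim$ is $7$ for $d=4$, and is $5$ for every $d\ge6$. For $d=5$ it is $6$ or $7$.

\begin{problem}
Is $\ApoLim=\ApoEqu$ for quintics in six variables?
\end{problem}

We expect a positive answer. Our arguments in six variables use the symmetry of the middle catalecticant of a quartic, which is not available for quintics.

It would also be interesting to have concise counterexamples for all pairs $(n,d)$ where equality fails. Outside the cases of Theorem~\ref{thm: counterexamples}, ours are obtained by adding unused variables.

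\end{document}
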